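\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
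\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\title{On singularities of $\ff$-semistable fibrations and valuation ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Hattori's theorem that the total space of an $\ff$-semistable fibration is semi log canonical. The proof does not use the minimal model program, and it treats the normal and non-normal cases together. If a divisor has negative log discrepancy, then its valuation ideals destabilize the fibration.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

K-stability is the algebro-geometric side of the existence problem for constant scalar curvature K\"ahler (cscK) metrics. It also controls singularities: Odaka \cite{Od1} showed that a K-semistable deminormal variety with $\QQ$-Cartier canonical class is semi log canonical (slc). For pairs, see \cite{OS} and \cite[\S9]{BHJ}.

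On the total space of a fibration, cscK metrics with small fibers were constructed by Fine \cite{Fi} and by Dervan and Sektnan \cite{DS1}. This led to the fibration stability of \cite{DS2} and then to the $\ff$-stability of Hattori \cite{Hat}. For $f:(X,\Delta,H)\to(B,L)$, one expands the Donaldson--Futaki invariant for the polarization $H+jL$ in powers of $j$. Then $f$ is $\ff$-semistable if the first nonzero coefficient among $W_0,\dots,W_{\dim B}$ is never negative (Definition \ref{fss}). We give a new proof of the main theorem of \cite{Hat}.

\begin{mainthm}[Theorem \ref{main}; {\cite[Theorems 5.1, 5.13]{Hat}}]\label{A}
Let $f:(X,\Delta,H)\to(B,L)$ be an $\ff$-semistable polarized deminormal algebraic fiber space pair. Then every prime divisor over $X$ has nonnegative log discrepancy. Thus, for effective $\Delta$, the pair $(X,\Delta)$ is slc, and it is log canonical (lc) when $X$ is normal.
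\end{mainthm}

Effectivity of $\Delta$ is part of the definition of an slc pair, but our proof does not use it. When $B$ is a point, Theorem \ref{A} is Odaka's theorem.

The proof in \cite{Hat} has two parts. First, as in \cite{Od1} and \cite{BHJ}, the (semi) log canonical modification of Odaka and Xu \cite{OX} provides an ideal whose Rees divisors all have negative log discrepancy. This rests on the minimal model program (MMP) for lc pairs and on Koll\'ar's gluing theory. Second, the $W_i$ are computed by repeatedly cutting the base and following the discrepancies by adjunction. Reducible $X$ and boundary coefficients larger than one need further arguments.

We replace the second part by one intersection computation on the total space. It shows that we only need a certain \emph{weighted sum} $\Ent(\fa)$ of the log discrepancies of the Rees divisors of an ideal $\fa$ to be negative. This weaker requirement can be met without the MMP. Given any divisor $F$ of negative log discrepancy, take
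\[
\fa_m=\{g\in\cO_X\mid \ord_F(g)\ge m\},\qquad m\gg0.
\]
One finite set of vector fields preserves all the $\fa_m$, and this bounds the log discrepancies of their Rees divisors uniformly. A count of lengths then shows that almost all the weight lies on $F$. The count uses two standard facts about volumes, recalled in \S\ref{review}, neither of which involves the canonical class.

The same intersection computation also gives Hattori's complement for Fano fibrations.

\begin{mainthm}[Theorem \ref{fano}; {\cite[Theorem 5.15]{Hat}}]\label{B}
In Theorem \ref{A}, assume that $\Delta$ is effective and that $H+f^*L_0\equiv-\lambda(K_X+\Delta)$ for a line bundle $L_0$ on $B$ and a rational number $\lambda>0$. Then every slc center $C$ satisfies $\codim_XC\le\codim_Bf(C)$.
\end{mainthm}

For Theorem \ref{B}, unlike Theorem \ref{A}, we still use slc modifications, following \cite{Hat}.

Several ideas below come from earlier work. That discrepancies dominate the Donaldson--Futaki invariant of a small blow-up is due to Odaka \cite{Od1}, and $\Ent(\fa)$ is a variant of his S-coefficient; see also \cite[Proposition 9.12]{BHJ}. Formula \eqref{slope} is a version of the slope formula of Ross and Thomas \cite{RT}. The closest precedent for \S\ref{general} is Trusiani's construction of special Fujita approximations \cite{Tr}, with its appendix by Boucksom. Following a strategy of Li \cite{Li}, it combines a bound for the discrepancies of Rees divisors with the orthogonality property of \cite{BDPP}. That bound comes from Jacobian and multiplier ideals on a smooth variety. Ours comes from vector fields and applies directly on a non-normal scheme.

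\subsection*{Outline of this paper}
Section \ref{notation} fixes definitions, and \S\ref{review} states the results quoted in the proof of Theorem \ref{A}. In \S\ref{blowup} we compute the leading $W_i$ for the degeneration attached to an ideal. Theorems \ref{A} and \ref{B} are proved in \S\ref{general} and \S\ref{fanosec}.

\section{Notation}\label{notation}

The ground field is $\CC$. We usually omit pullbacks of $\QQ$-Cartier divisors from the notation.

\begin{de}[cf.\ {\cite[Chapter 5]{Ko}}]
A reduced scheme $X$ of pure dimension $N$ is \emph{deminormal} if it is $S_2$ and its codimension one points are smooth or nodal. A \emph{deminormal pair} $(X,\Delta)$ consists of such an $X$ and a $\QQ$-divisor $\Delta$ with no component in $\mathrm{Sing}\,X$, such that $K:=K_X+\Delta$ is $\QQ$-Cartier.

Let $\nu:\tilde X\to X$ be the normalization and $D\subset\tilde X$ the conductor, which is a reduced divisor. Put $\tilde\Delta=\nu^{-1}_*\Delta+D$, so that $K_{\tilde X}+\tilde\Delta=\nu^*K$. A \emph{prime divisor $E$ over $X$} means one over $\tilde X$, and $A(E)$ is its log discrepancy for $(\tilde X,\tilde\Delta)$. The pair is \emph{slc} if $\Delta\ge0$ and $A(E)\ge0$ for all $E$. Its \emph{slc centers} are then the centers on $X$ of the divisors with $A(E)=0$.
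\end{de}

Throughout, $f:(X,\Delta,H)\to(B,L)$ is a polarized deminormal algebraic fiber space pair in the sense of \cite{Hat}. We use only the following properties: $(X,\Delta)$ is a projective deminormal pair, $f$ is a surjection onto a projective scheme of pure dimension $n$, $H$ is $f$-ample, and $L$ is ample. For an ample class $P$ on $X$, put
\[
S(P)=-N\,\frac{K\cdot P^{N-1}}{P^N}.
\]
As polynomials in $j$, $(H+jL)^N$ has degree $n$ and $K\cdot(H+jL)^{N-1}$ has degree at most $n$. Hence $S(H+jL)=S_\infty+O(j^{-1})$ for a constant $S_\infty$.

\begin{de}[{\cite[Definitions 4.1, 4.4, 5.9]{Hat}}]\label{fss}
A \emph{fibration degeneration} is a test configuration $(\cX,\cH)$ for $(X,H)$ with a $\mathbb G_m$-equivariant morphism to $B\times\mathbb A^1$ extending $f$, such that $\cH+jL$ is ample over $\mathbb A^1$ for $j\gg0$. Its invariants $W_0,\dots,W_n$ are defined by
\[
(H+jL)^N\,\DF_\Delta(\cX,\cH+jL)=\sum_{i=0}^nW_i\,j^{n-i}+O(j^{-1}).
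\]
We call $f$ \emph{$\ff$-semistable} if, for every fibration degeneration, either all $W_i$ vanish or the first nonzero one is positive.
\end{de}

For normal $X$, \cite{Hat} uses normal degenerations and the non-Archimedean Mabuchi functional $M^{\mathrm{NA}}_\Delta$ in place of $\DF_\Delta$. Our degenerations are then normal with reduced central fiber, so the two invariants agree and both versions of the definition are covered.

\begin{de}\label{ent}
Let $\fa\subset\cO_X$ be a coherent ideal whose zero set $Z$ is nonempty of pure codimension $d\ge1$. Let $\pi:Y\to X$ be the normalization of its blow-up, and write
\[
\fa\cO_Y=\cO_Y(-G),\qquad G=\sum_Eb_EE,\qquad \Gamma=\sum_EA(E)E.
\]
Here $E$ runs over the components of $G$, which we call the \emph{Rees divisors} of $\fa$. If $\pi(E)$ is a component of $Z$, let $c_E>0$ be the degree of the ample class $-G$ on the generic fiber of $E\to\pi(E)$. Otherwise put $c_E=0$. When $Z$ is irreducible, define
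\[
\Ent(\fa)=\sum_Ec_EA(E).
\]
\end{de}

If $\alpha$ is a product of $N-1-i$ divisor classes from $X$, the projection formula gives
\begin{equation}\label{proj}
(-G)^i\cdot E\cdot\alpha=
\begin{cases}
0&\text{if }i<d-1,\\
c_E\,(\pi(E)\cdot\alpha)&\text{if }i=d-1.
\end{cases}
\end{equation}

\section{Review of results on intersection numbers and volumes}\label{review}

Test configurations are compactified trivially over $\infty\in\PP^1$. The \emph{partial normalization} of a test configuration $\cX$ is its normalization in the open subscheme $\cX\setminus\cX_0$. It is a test configuration, finite over $\cX$, and it is the usual normalization when $X$ is normal.

\begin{thm}[{\cite[\S3]{Od2}, \cite[Theorem 3.7]{OS}, \cite[\S3]{BHJ}}]\label{DF}
Let $(\cX,\cP)$ be an ample test configuration for $(X,P)$ which equals its partial normalization. Let $\tilde\cX$ be its normalization, and $\tilde\Delta_{\tilde\cX}$ the closure of $\tilde\Delta\times\mathbb G_m$. Then
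\[
P^N\,\DF_\Delta(\cX,\cP)=(K_{\tilde\cX/\PP^1}+\tilde\Delta_{\tilde\cX})\cdot\cP^N+\frac{S(P)}{N+1}\,\cP^{N+1}.
\]
\end{thm}

Next come the two facts about volumes. Both are proved by counting lattice points in Okounkov bodies. We write $\ell$ for length and $\mult$ for Hilbert--Samuel multiplicity.

\begin{thm}[{\cite[Theorem 6.5]{Cu}}]\label{volmult}
Let $(Q,\mathfrak n)$ be a reduced local ring of dimension $l\ge1$, essentially of finite type over $\CC$. Let $I_m$ $(m\ge1)$ be $\mathfrak n$-primary ideals with $I_mI_{m'}\subset I_{m+m'}$. Then
\[
\lim_{m\to\infty}\frac{\mult(I_m)}{m^l}=\lim_{m\to\infty}\frac{\ell(Q/I_m)}{m^l/l!}.
\]
\end{thm}

\begin{thm}[{\cite[Theorem 3.5]{LM}, \cite[Theorem C]{Jow}}]\label{fujita}
Let $T$ be a geometrically integral projective variety of dimension $l\ge1$ over a finitely generated extension $k$ of $\CC$. Let $V_\bullet$ be a graded linear series on $T$. Suppose that, for all $m\gg0$, $V_m$ maps $T$ birationally onto its image $T_m\subset\PP(V_m)$. Then
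\[
\lim_{m\to\infty}\frac{\deg T_m}{m^l}=\lim_{m\to\infty}\frac{\dim_kV_m}{m^l/l!}\in(0,\infty).
\]
\end{thm}

The references work over an algebraically closed field. The form above follows by base change to $\bar k$, which is abstractly isomorphic to $\CC$. Finally, we recall a formula of Rees \cite{Re}.

\begin{lem}\label{rees}
In Definition \ref{ent}, suppose that $Z$ is irreducible and $d\ge2$. Let $(R,\fm)$ be the local ring of $X$ at the generic point of $Z$, and let $h\in\fm$ be a nonzerodivisor with $R/h$ reduced. Then
\[
\mult(\fa\cdot R/h)=\sum_Ec_E\ord_E(h).
\]
\end{lem}

\begin{proof}
Over $\Spec R$ we have $\mathrm{div}_Y(h)=Z'+\sum\ord_E(h)E$, where $Z'$ is the strict transform of $\Spec R/h$. Intersect with $(-G)^{d-1}$. The left side gives zero, and $(-G)^{d-1}\cdot Z'=-\mult(\fa\cdot R/h)$ by \cite[\S4.3]{Fu}.
\end{proof}

\section{$\ff$-stability and blow-ups of ideals}\label{blowup}

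\begin{prop}\label{W}
In Definition \ref{ent}, put $e=\dim f(Z)$ and $q=N-e$, and let $b>0$ be a common multiple of the $b_E$. For every small rational $\epsilon>0$ there is a fibration degeneration with
\[
W_i=0\quad(i<n-e),\qquad W_{n-e}=b\binom Ne\int_0^\epsilon\phi(s)\,ds,
\]
where, with $H_s=H-sG$,
\[
\phi(s)=L^e\cdot\Bigl(q\,\Gamma\cdot H_s^{q-1}+q\,K\cdot(H_s^{q-1}-H^{q-1})+S_\infty\,(H_s^q-H^q)\Bigr).
\]
\end{prop}

\begin{proof}
Let $t$ be the coordinate of $\mathbb A^1\subset\PP^1$. Let $\cX$ be the partial normalization of the blow-up of $X\times\PP^1$ along $\fa+(t^b)$, and let $\cG$ be the Cartier divisor defined by this ideal. Since $-\cG$ is ample over $X\times\PP^1$, the pair $(\cX,H-\epsilon\cG)$ is a fibration degeneration for small $\epsilon>0$.

We compute on the normalized blow-up $\cY$ of $Y\times\PP^1$ along $\cO(-G)+(t^b)$, which maps birationally onto $\tilde\cX$. This ideal has two local generators, so the fibers of $\cY\to Y\times\PP^1$ have dimension at most one. Hence each exceptional divisor dominates some $E\times\{0\}$.

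Let $z$ be an equation of $E$ at its generic point, and put $a_E=b/b_E$. At the generic point of $E\times\{0\}$, our ideal has the same integral closure as $(z,t^{a_E})^{b_E}$. So there is exactly one exceptional divisor $\cE$ over $E\times\{0\}$, given by $t=0$ in the chart $z=t^{a_E}z'$. From this chart we read off the following.
\begin{itemize}
\item The fiber $\cY_0$ is reduced, hence so is $\tilde\cX_0$, and $\cG=b\sum\cE$ on $\cY$.
\item The class $-\cG$ has degree $b_E$ on a general fiber of $\cE\to E$.
\item The discrepancy of $\cE$ for $(\tilde X\times\PP^1,\tilde\Delta\times\PP^1)$ is $a_E-a_E(1-A(E))=a_EA(E)$. Hence $K_{\tilde\cX/\PP^1}+\tilde\Delta_{\tilde\cX}$ is the pushforward of $K+\sum a_EA(E)\cE$.
\end{itemize}

The effective Cartier divisors $G-\cG$ and $b\cY_0-\cG$ are disjoint, and $\cO(\cY_0)$ is trivial on $\cE$. Therefore $(G-\cG)\cdot\cG\cdot\cE=0$. For the projection $p:\cY\to Y$ we obtain $p_*\cE=0$ and
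\[
p_*\bigl((-\cG)^i\cdot\cE\bigr)=b_E(-G)^{i-1}\cdot E,\qquad p_*(-\cG)^{i+1}=b(-G)^i\qquad(i\ge1).
\]
Put $P=H+jL$, $\cP=P-\epsilon\cG$ and $P_s=P-sG$. By the binomial theorem,
\[
\cE\cdot\cP^N=b_EN\int_0^\epsilon E\cdot P_s^{N-1}ds,\qquad
p_*\cP^{l+1}=b(l+1)\int_0^\epsilon(P_s^l-P^l)\,ds.
\]
Using the second identity for $l=N-1$ and $l=N$, Theorem \ref{DF} becomes
\begin{equation}\label{slope}
\begin{split}
P^N\,\DF_\Delta(\cX,\cP)=b\int_0^\epsilon\Bigl(&N\,\Gamma\cdot P_s^{N-1}+N\,K\cdot(P_s^{N-1}-P^{N-1})\\
&+S(P)(P_s^N-P^N)\Bigr)ds.
\end{split}
\end{equation}
Every intersection number in the integrand has a factor $\Gamma$ or $G$, and these lie over $Z$. So it vanishes if it has more than $e$ factors $L$. Since $S(P)=S_\infty+O(j^{-1})$ and $N\binom{N-1}{e}=q\binom Ne$, the right side of \eqref{slope} is $j^e\,b\binom Ne\int_0^\epsilon\phi(s)\,ds+O(j^{e-1})$.
\end{proof}

\begin{cor}\label{criterion}
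If $f$ is $\ff$-semistable, then $\Ent(\fa)\ge0$ for every ideal $\fa$ whose zero set $Z$ is irreducible of codimension $d\ge1$.
\end{cor}

\begin{proof}
By \eqref{proj}, the last two terms of $\phi$ are $O(s^d)$, and
\[
\phi(s)=q\binom{q-1}{d-1}(Z\cdot L^e\cdot H^{q-d})\,\Ent(\fa)\,s^{d-1}+O(s^d).
\]
We have $Z\cdot L^e\cdot H^{q-d}>0$, because $L$ is ample on $f(Z)$ and $H$ is ample on the fibers of $Z\to f(Z)$. So if $\Ent(\fa)<0$, the first nonzero $W_i$ in Proposition \ref{W} is negative for small $\epsilon$.
\end{proof}

\begin{rem}
For effective $\Delta$, a reader who grants the existence of slc modifications \cite{OX,FH} already has Theorem \ref{A}. The modification of a non-slc pair is the blow-up of an ideal whose Rees divisors all have $A<0$. A minimal primary component of that ideal has $\Ent<0$. The next subsection removes this dependence on the MMP.
\end{rem}

\section{Singularities of $\ff$-semistable fibrations}

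\subsection{General case}\label{general}

\begin{thm}\label{main}
If $f:(X,\Delta,H)\to(B,L)$ is $\ff$-semistable, then $A(F)\ge0$ for every prime divisor $F$ over $X$.
\end{thm}

Fix $F$, realized as a smooth divisor on a projective resolution $X'$ of $\tilde X$, and put $v=\ord_F$. Let $C\subset X$ be its center, $d$ the codimension of $C$, and $x$ its generic point. Put $(R,\fm,\kappa)=\cO_{X,x}$. We set $v(g)=\infty$ if $g$ vanishes on the component of $X$ under $F$.

Let $\fa_m\subset\cO_X$ be the ideal of functions with $v\ge m$; we use the same symbol for its stalk at $x$. For $m\ge1$ we have $I_C^m\subset\fa_m\subset I_C$, so its zero set is $C$. The next two lemmas assume that $d\ge2$.

The first lemma rests on the classical principle that a vector field preserving an ideal lifts to the normalized blow-up (cf.\ \cite{Se}). We prove the form that we need.

\begin{lem}\label{bound}
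There are a constant $M>0$ and a nonzerodivisor $h\in\fm$ with $R/h$ reduced, such that
\[
A(E)\le M\ord_E(h)
\]
for every $m\ge1$ and every Rees divisor $E$ of $\fa_m$ with center $C$.
\end{lem}

\begin{proof}
Take an affine neighborhood $U$ of $x$ and an integer $r>0$ such that $rK$ is trivial on $U$. Put $\tilde U=\nu^{-1}(U)$. A trivialization gives a rational $r$-canonical form $\sigma$ with $\mathrm{div}(\sigma)=-r\tilde\Delta$ on $\tilde U$. For $E$ with center $C$ we have $rA(E)=r+\ord_E(\sigma)$.

\smallskip
\emph{Step 1. There are derivations $\xi_1,\dots,\xi_N$ of $\cO(U)$ such that:}
\begin{itemize}
\item[(a)] $\xi=\xi_1\wedge\dots\wedge\xi_N$ is nonzero on each component of $\tilde U$, and has order exactly one along each component of $D\cap\tilde U$;
\item[(b)] $\xi_i(\fa_m)\subset\fa_m$ for all $i$ and $m$.
\end{itemize}

Choose a smooth closed point on each component of $U$, and a double normal crossing point on each component of $\nu(D)\cap U$. Since $d\ge2$, we can choose them outside $C$. At a smooth point, consider the coordinate vector fields. At a normal crossing point, with completed local ring $\CC[[y,z,w_2,\dots,w_N]]/(yz)$, consider
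\[
y\partial_y+z\partial_z,\quad\partial_{w_2},\ \dots,\ \partial_{w_N}.
\]
Every derivation of this ring is tangent to both branches and to their intersection. The listed ones form a frame of $\mathcal T_{\tilde X}(-\log D)$ on each branch.

The sheaf $\mathcal T_U=\mathcal Hom(\Omega_U,\cO_U)$ is coherent, and its formation commutes with completion. As $U$ is affine, there are global sections $\xi_1,\dots,\xi_N$ whose classes in the fibers of $\mathcal T_U$ at the chosen points are those of the fields above. They form a frame of $\mathcal T_{\tilde X}(-\log D)$ over the chosen points, which gives (a).

Now multiply the $\xi_i$ by a high power of a function that vanishes on $C$ but at none of the chosen points. This keeps (a). It also makes the $\xi_i$, viewed as rational vector fields on $X'$, regular and zero at the generic point of $F$. Then $v(\xi_ig)\ge v(g)$ for all $g$, which gives (b).

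\smallskip
\emph{Step 2. The rational function $u=\sigma(\xi^{\otimes r})$ satisfies $rA(E)\le\ord_E(u)$ for all $E$ as in the statement.}

Let $Y$ be the normalized blow-up of $\fa_m$. Choose $g\in\fa_m$ generating $\fa_m\cO_{Y,E}$, and let $R'$ be the image of $R[\fa_m/g]$ in $\cO_{Y,E}$. By (b), $\xi_i(g)/g\in R'$. Also $\xi_i(R')\subset R'$, since for $g'\in\fa_m$
\[
\xi_i\Bigl(\frac{g'}g\Bigr)=\frac{\xi_ig'}{g}-\frac{g'}g\cdot\frac{\xi_ig}g.
\]
As $Y$ is finite over the blow-up, there are $y_2,\dots,y_N\in R'$ whose residues form a transcendence basis of $\CC(E)$ over $\CC$. Because $\ord_E(g)>0$ and the characteristic is zero, the form
\[
\omega=\frac{dg}g\wedge dy_2\wedge\dots\wedge dy_N
\]
has a pole of order exactly one along $E$. Hence $\ord_E(\sigma/\omega^{\otimes r})=rA(E)$. On the other hand, $\omega(\xi)$ is a determinant with entries in $R'$, so it is regular along $E$. The claim follows from $u=(\sigma/\omega^{\otimes r})\,\omega(\xi)^r$.

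\smallskip
\emph{Step 3. Choice of $h$.}

By (a), $u$ is a unit at the generic points of $\tilde U$ and of $D\cap\tilde U$. So the reduced closed subscheme
\[
\Sigma=(C\cap U)\cup\nu(\mathrm{Supp}\,\mathrm{div}_{\tilde U}(u))\subset U
\]
contains no component of $U$ or of $\nu(D)\cap U$. Let $h$ be a general linear combination of generators of its ideal. Then $\{h=0\}$ contains no such component either. Thus $h$ is a nonzerodivisor, and $U$ is smooth at the generic points of $\{h=0\}$.

The scheme $\{h=0\}$ is reduced at each of its generic points. Outside $\Sigma$ this is Bertini's theorem, and on $\Sigma$ it holds because $\Sigma$ is reduced and $h$ is general. Since $U$ is $S_2$, there are no embedded points, so $\{h=0\}$ is reduced.

Finally, $h$ vanishes on the support of $\mathrm{div}_{\tilde U}(u)$. Hence $h^{rM}/u$ is regular on the normal scheme $\tilde U$ for a large integer $M$, and Step 2 gives the lemma.
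\end{proof}

The second lemma is a local form of orthogonality. For related results on Rees's formula for graded families, see \cite{CM}. We write $c_E(m)$ for the weights of $\fa_m$ from Definition \ref{ent}.

\begin{lem}\label{mass}
Let $h\in\fm$ be a nonzerodivisor with $R/h$ reduced. Then $F$ is a Rees divisor of $\fa_m$ for $m\gg0$, and there is $\gamma>0$ such that
\[
c_F(m)=\gamma\,m^{d-1}+o(m^{d-1}),\qquad\sum_{E\ne F}c_E(m)\ord_E(h)=o(m^{d-1}).
\]
\end{lem}

\begin{proof}
Let $T$ be the generic fiber of $F\to C$, and $k$ the algebraic closure of $\kappa$ in $\CC(F)$. Then $T$ is a geometrically integral projective $k$-variety of dimension $d-1$. The $\kappa$-vector spaces
\[
V_m=\fa_m/\fa_{m+1}\subset H^0\bigl(T,\cO_{X'}(-mF)|_T\bigr)
\]
span a graded linear series $kV_\bullet$ over $k$.

The field $\CC(F)$ is generated by the residues of finitely many fractions $g_i/g_0$ with $g_i\in R$ and $v(g_i)=v(g_0)<\infty$. The finite values of $v$ on $R$ form a semigroup that generates $\mathbb Z$, so they include all large integers. Multiplying the $g_i$ by a common element of $R$, we see that ratios of elements of $V_m$ generate $\CC(F)$ for every $m\gg0$.

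For such $m$, these ratios lie in the function field of the center of $v$ on the normalized blow-up of $\fa_m$. That center is therefore birational to $F$, so $F$ is a Rees divisor. On its generic fiber over $C$, the line bundle $\cO(-G)$ is generated by $V_m$. Hence $c_F(m)=[k:\kappa]\deg T_m$, where $T_m$ is the image of $T$ under $kV_m$. Since $\dim_\kappa V_m\le[k:\kappa]\dim_kkV_m$, Theorem \ref{fujita} gives $\gamma>0$ with
\begin{equation}\label{gamma}
c_F(m)=(\gamma+o(1))\,m^{d-1},\qquad\dim_\kappa V_m\le(\gamma+o(1))\frac{m^{d-1}}{(d-1)!}.
\end{equation}

Put $a=v(h)$. Because $v$ is a valuation, $(\fa_m:h)=\fa_{m-a}$ for $m\ge a$. Therefore
\[
\ell\bigl(R/(\fa_m+hR)\bigr)=\ell(R/\fa_m)-\ell(R/\fa_{m-a})=\sum_{i=m-a}^{m-1}\dim_\kappa V_i\le(a\gamma+o(1))\frac{m^{d-1}}{(d-1)!}.
\]
Now Lemma \ref{rees} and Theorem \ref{volmult} for the ring $R/h$ give
\[
\sum_Ec_E(m)\ord_E(h)=\mult(\fa_m\cdot R/h)\le(a\gamma+o(1))\,m^{d-1}.
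\]
By \eqref{gamma}, the term $E=F$ alone equals $(a\gamma+o(1))m^{d-1}$. The other terms are nonnegative, so their sum is $o(m^{d-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $A(F)<0$. If $d=1$, then $F$ is a divisor on $\tilde X$ with coefficient larger than one in $\tilde\Delta$. It is not a component of $D$, so $R$ is a discrete valuation ring and $\Ent(\fa_1)=A(F)<0$. If $d\ge2$, Lemmas \ref{bound} and \ref{mass} give
\[
\Ent(\fa_m)\le c_F(m)A(F)+M\sum_{E\ne F}c_E(m)\ord_E(h)=\bigl(\gamma A(F)+o(1)\bigr)m^{d-1},
\]
which is negative for $m\gg0$. In either case this contradicts Corollary \ref{criterion}.
\end{proof}

\subsection{Fano case}\label{fanosec}

Nothing in this subsection is needed for Theorem \ref{A}.

\begin{thm}\label{fano}
Suppose that $f$ is $\ff$-semistable, $\Delta\ge0$, and $H+f^*L_0\equiv-\lambda K$ for a line bundle $L_0$ on $B$ and $\lambda\in\QQ_{>0}$. Then $(X,\Delta)$ is slc, and $\codim_XC\le\codim_Bf(C)$ for every slc center $C$.
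\end{thm}

Here we need an ideal with $\Gamma=0$, and we quote the existence of slc modifications \cite[Theorem 1.5]{FH}, which extends \cite{OX}. It states the following. Let $(X,\Delta')$ be a deminormal pair with $\Delta'\ge0$. Then there is a projective birational morphism $\mu:\hat X\to X$, an isomorphism over the codimension one points of $X$, such that $(\hat X,\Theta)$ is slc and $K_{\hat X}+\Theta$ is $\mu$-ample. The divisor $\Theta$ is the reduced exceptional divisor plus the strict transform of $\Delta'$ with its coefficients truncated at one.

The perturbation argument in the next lemma is that of \cite[Lemma 5.14]{Hat}.

\begin{lem}\label{extract}
Let $(X,\Delta)$ be a projective slc pair. Let $Z$ be a nonempty finite union of slc centers, none of which is a component of $\nu(D)$. Then some ideal with zero set $Z$ has $\Gamma=0$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a general member of a linear system of Cartier divisors with base ideal $I_Z$. Fix a log resolution $X'$ of $(\tilde X,\tilde\Delta+\nu^*\Lambda)$, and put $\Delta'=\Delta+\delta\Lambda$ for a small rational $\delta>0$. By Bertini's theorem, the non-slc locus of $(X,\Delta')$ is exactly $Z$. As $\delta$ is small, every divisor on $X'$ with $A>0$ also has positive log discrepancy for $\Delta'$.

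Let $\mu:(\hat X,\Theta)\to X$ be the slc modification of $(X,\Delta')$, and put
\[
G'=\mu^*(K_X+\Delta')-(K_{\hat X}+\Theta).
\]
This divisor is $\mu$-antiample, and it is effective by the negativity lemma. Its components have negative log discrepancy for $\Delta'$, and its image is the non-slc locus $Z$. Since $X$ is $S_2$, we have $\mu_*\cO_{\hat X}=\cO_X$. So for sufficiently divisible $l$, the ideal $\fa=\mu_*\cO_{\hat X}(-lG')$ has zero set $Z$ and blow-up $\hat X$.

Give $X'$ the boundary defined in the same way as $\Theta$, together with the strict transform of $D$. This pair and the normalization of $(\hat X,\Theta)$ are both lc, and both boundaries contain every exceptional divisor with coefficient one. They therefore have the same log canonical ring over $\tilde X$. So the second is the relative log canonical model of the first, and it extracts no divisor from $X'$. Thus every Rees divisor $E$ of $\fa$ is a divisor on $X'$, and $A(E)=0$ by the choice of $\delta$.
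\end{proof}

\begin{proof}[Proof of Theorem \ref{fano}]
The pair is slc by Theorem \ref{main}. Suppose that an slc center $C$ has codimension $d>n-\dim f(C)$. If $d\ge2$, apply Lemma \ref{extract} with $Z=C$.

If $d=1$, then $\dim f(C)=n$. In this case apply the lemma to $(\tilde X,\tilde\Delta)$ and $\lfloor\tilde\Delta\rfloor$. The resulting ideal lies in the conductor ideal $\cO_{\tilde X}(-D)\subset\cO_X$. It is thus an ideal on $X$, with the same normalized blow-up and with zero set $Z=\nu(\lfloor\tilde\Delta\rfloor)\supset C$.

In both cases $\Gamma=0$, the set $Z$ has pure codimension $d$, and $d>n-e$ for $e=\dim f(Z)$. We use the notation of Proposition \ref{W}. By \eqref{proj},
\[
\theta:=-(-G)^d\cdot L^e\cdot H^{q-d}=\sum_Eb_Ec_E\,(\pi(E)\cdot L^e\cdot H^{q-d})>0.
\]
The hypothesis on $H$ gives $S_\infty=(N-n)/\lambda$. Since $L_0\cdot L^e$ vanishes on cycles over $Z$, we may replace $K$ by $-H/\lambda$ in $\phi$. Hence
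\begin{align*}
\phi(s)&=\frac\theta\lambda\left(q\binom{q-1}d-(N-n)\binom qd\right)s^d+O(s^{d+1})\\
&=\frac\theta\lambda\binom qd(n-e-d)\,s^d+O(s^{d+1}).
\end{align*}
For small $\epsilon$ we get $W_i=0$ for $i<n-e$ and $W_{n-e}<0$. This contradicts $\ff$-semistability.
\end{proof}

\end{document}
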